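\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\der}{\mathrm{d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Span}{\mathrm{Span}}

\begin{document}

\title[Natural contact projective geometries]{All natural contact
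projective geometries\\ of five-dimensional para-CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $5$-dimensional $2$-nondegenerate para-CR structures with
Levi form of rank one, given by systems $z_y=G$, $z_{xxx}=H$. Merker
and Nurowski proved that they induce two contact projective geometries
on $3$-dimensional quotients when $\sN:=2G_{ppp}+G_{pp}H_{rr}$
vanishes. We drop this hypothesis and find \emph{all} natural contact
projective geometries on \emph{all} $3$-dimensional quotients.

One exists if and only if $H_{rrrr}\equiv0$ or $\sZ^*\equiv0$, where
$\sZ^*$ is an explicit sixth order invariant of $G$. Two distinct ones
exist if and only if both invariants vanish and $\sN\not\equiv0$, and
then there is exactly an affine line of them. When $\sN\equiv0$, the
two geometries of Merker and Nurowski coincide, they determine the
para-CR structure, and every $3$-dimensional contact projective
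structure occurs. The proof starts by identifying para-CR structures
with arbitrary pairs of third order ODEs on one contact $3$-manifold.
The CR case is settled as well.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

The purpose of this article is to prove the following classification.

\begin{theorem}\label{main}
Let $M^5$ be a smooth para-CR structure given by a completely
integrable system
\[
z_y=G(x,y,z,p)\quad\&\quad z_{xxx}=H(x,y,z,p,r),
\qquad p=z_x,\quad r=z_{xx},\quad G_{pp}\neq0.
\]
Let $J$ be the contact $3$-manifold of leaves of its Levi kernel, and
let $H^*$, $\sZ^*$ be the expressions~\eqref{Hstar}, built from $G$
alone.
\begin{itemize}
\item[\bf(1)]
Locally, $M$ is the same thing as a pair $(\cE_1,\cE_2)$ of third
order ODEs on $J$, defined near two distinct contact directions, and
every such pair occurs. The equation $\cE_1$ is contact projective if
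and only if $H_{rrrr}\equiv0$, and $\cE_2$ is so if and only if
$\sZ^*\equiv0$.

\item[\bf(2)]
Every natural contact projective geometry on a $3$-dimensional
quotient of $M$ lives on $J$. These geometries are exactly those whose
geodesics solve
\[
\boxed{z'''=t\,H+(1-t)\,H^*}\qquad
\text{for a constant $t\in\bbR$ such that}\qquad
\boxed{t\,H_{rrrr}\equiv0\equiv(1-t)\,\sZ^*}\,.
\]

\item[\bf(3)]
The invariant $\sN=2G_{ppp}+G_{pp}H_{rr}$ vanishes identically if and
only if $H\equiv H^*$, and if and only if $\cE_1$ and $\cE_2$ belong to
one and the same contact projective structure. Every $3$-dimensional
contact projective structure arises in this way.
\end{itemize}
In particular, $M$ has a natural contact projective geometry if and
only if $H_{rrrr}\equiv0$ or $\sZ^*\equiv0$. It has two distinct ones
if and only if $H_{rrrr}\equiv0\equiv\sZ^*$ and $\sN\not\equiv0$.
\end{theorem}

Here \emph{natural} means that the geometry is given, in all coordinate
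systems $(x,y,z,p,r)$, by a single nonsingular formula in finitely many
derivatives of $G$ and $H$; see Definition~\ref{natural}.

Merker and Nurowski~\cite[Theorem~1.1]{MN1} proved that $\sN\equiv0$ is
sufficient for the existence of two contact projective geometries on
two quotients of $M$. By Theorem~\ref{main}, their two quotients are
equal, and so are their two geometries (Remark~\ref{compare}); they had
observed such a coincidence in one family of
examples~\cite[Example~5.5]{MN1}. The converse announced in their
abstract needs correction, since it fails on a homogeneous model
(Example~\ref{examples}).

The closest later results concern CR manifolds. Sykes and
Zelenko~\cite{SZ} study these through families of Legendrian subspaces
on the Levi leaf space, and we borrow this point of view.
Gregorovi\v{c}~\cite{Gr} compares a $2$-nondegenerate CR structure with
the correspondence space of a parabolic geometry on the leaf space,
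contact projective in dimension five. He identifies the difference as
a fundamental invariant, and describes the $5$-dimensional structures as
deformations of the flat model. These are CR relatives of parts
{\bf(1)} and {\bf(3)}; see also the twistor bundles in~\cite{MS}. We
know of no earlier version of part {\bf(2)}, for para-CR or for CR
structures.

The ingredients of the proof come in the following order:

\smallskip\noindent{\bf(a)}
background on para-CR structures and on third order ODEs
(Sections~\ref{paraCR} and~\ref{odes});

\smallskip\noindent{\bf(b)}
the pair $(\cE_1,\cE_2)$ and its invariants (Sections~\ref{pairs}
and~\ref{invariants});

\smallskip\noindent{\bf(c)}
a rescaling argument, of the kind used to classify natural
operators~\cite{KMS} (Section~\ref{classification}).

\smallskip\noindent
The Appendix treats CR manifolds.

%%%%%%%%%%%%%%%%%%%%%%
\section{Degenerate Para-CR Structures and Their Levi Leaves}
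\label{paraCR}
%%%%%%%%%%%%%%%%%%%%%%

We use the setting of~\cite{MN1,MN2}. To the system of
Theorem~\ref{main} are attached the vector fields
\[
D=\partial_x+p\partial_z+r\partial_p+H\partial_r,\qquad
\triangle=\partial_y+G\partial_z+DG\,\partial_p+D^2G\,\partial_r.
\]
Complete integrability means $\triangle H=D^3G$, that is,
$[D,\triangle]=0$. The para-CR structure is the ordered pair of
integrable distributions
\[
D_1=\Span(D,\triangle),\qquad D_2=\Span(\partial_p,\partial_r),
\]
whose sum is the kernel of $\omega^1=\der z-p\,\der x-G\,\der y$. We
call a local chart $(x,y,z,p,r)$ of $M$ \emph{admissible} if it presents
$D_1$ and $D_2$ in this form, for some $G$ and $H$ as in the theorem.

\begin{example}[Model]\label{model}
The flat structure is $G=\frac12p^2$, $H=0$. It is preserved by the
scalings
\begin{equation}\label{scaling}
(x,y,z,p,r)=\big(\lambda\tilde x,\ \mu^{-1}\tilde y,\
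\lambda^2\mu\tilde z,\ \lambda\mu\tilde p,\ \mu\tilde r\big),
\qquad\lambda,\mu>0.
\end{equation}
Taking brackets with $D,\triangle,\partial_p,\partial_r$, one checks
that it is also preserved by the flows of
\[
\begin{aligned}
v_1&=z\partial_x-x\partial_y-\tfrac12p^2\partial_p-pr\partial_r,\\
v_2&=(x^2-2yz)\partial_x+2xy\partial_y+2xz\partial_z
+(2z+yp^2)\partial_p+2(p-xr+ypr)\partial_r.
\end{aligned}
\]
All these symmetries fix the origin.
\end{example}

For a general structure, put
\begin{gather*}
\delta=\partial_x+p\partial_z,\qquad
\Xi=\partial_y-G_p\partial_x+(G-pG_p)\partial_z+\delta G\,\partial_p,\\
a=G_{pp},\qquad e=\delta(G_p),\qquad b=2e+G_z,\qquad c=\delta^2G,\qquad
R(s)=as^2+bs+c.
\end{gather*}
Then $DG=\delta G+rG_p$ and $D^2G=R(r)+G_pH$. Modulo $\omega^1$, we have
$\der\omega^1\equiv(\der x+G_p\der y)\wedge(\der p-\delta G\,\der y)$.
So the \emph{Levi kernel} $\cK$, that is, the Cauchy characteristic
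distribution of $\ker\omega^1$, is spanned by
\[
K_1=\triangle-G_pD=\Xi+R(r)\partial_r\in D_1,\qquad
K_2=\partial_r\in D_2.
\]
It is integrable. We take $M$ small enough for its leaves to be the
fibres of a submersion $\pi\colon M\to J$. Then $\ker\omega^1$ projects
to a contact distribution $\cC$ on $J$, and each point $m\in M$ gives two
distinct lines
\[
\ell_i(m)=\pi_*D_i(m)\subset\cC_{\pi(m)},\qquad i=1,2.
\]
Since $[K_2,D]\equiv\partial_p$ modulo $\cK$, and
$[K_1,\partial_p]\equiv G_{pp}D$ modulo $D_2$, we have at every point
\begin{equation}\label{2nd}
[K_2,D_1]\not\subset D_1+\cK\qquad\&\qquad
[K_1,D_2]\not\subset D_2+\cK.
\end{equation}
This is $2$-nondegeneracy. Its second half is equivalent to
$G_{pp}\neq0$.

The submanifolds $\{y=y_0,\,r=r_0\}$ are transverse to $\cK$. So for each
$y_0$, the functions $(x,z,p)$ become local coordinates on $J$, with
$\cC=\ker(\der z-p\,\der x)$. We call them the \emph{slice coordinates}
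at the points where $y=y_0$. The equation in
Theorem~\ref{main}{\bf(2)} is written in these coordinates.

Finally, define successively
\begin{equation}\label{h}
h_2=-\frac{a_p}{a},\qquad
h_1=\frac{\Xi h_2+(b-e)h_2-\delta a-b_p}{2a},\qquad
h_0=\frac{\Xi h_1-eh_1+2ch_2-\delta b-c_p}{3a},
\end{equation}
\begin{equation}\label{Hstar}
\boxed{H^*=h_2r^2+h_1r+h_0}\qquad\&\qquad
\boxed{\sZ^*=\Xi h_0-(b+e)h_0+ch_1-\delta c}\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%
\section{Third Order ODEs and Contact Projective Geometry}\label{odes}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Osculating cubics}
Let $(X,Y,P)$ be Darboux coordinates on a contact $3$-manifold, so that
$\cC=\ker(\der Y-P\,\der X)$. A line in $\cC$ has a \emph{slope}
$s=\der P/\der X$. A third order ODE $Y'''=F(X,Y,Y',Y'')$ is the line
field spanned by
\[
V_F=\partial_X+P\partial_Y+s\partial_P+F(X,Y,P,s)\partial_s
\]
on an open subset of $\mathbb{P}\cC$. In other Darboux coordinates,
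$\tilde s=V_F\tilde P/V_F\tilde X$ and
$\tilde F=V_F\tilde s/V_F\tilde X$. Over a given point, this reads
\begin{equation}\label{law}
\tilde s=\frac{\alpha s+\beta}{\gamma s+\varepsilon},\qquad
\tilde F=\frac{(\alpha\varepsilon-\beta\gamma)F+\chi(s)}
{(\gamma s+\varepsilon)^3},
\end{equation}
where $\alpha\varepsilon-\beta\gamma\ne0$, and $\chi$ is a cubic
independent of $F$. By a \emph{cubic} we always mean a polynomial of
degree at most $3$. For the Legendre transformation
$(\tilde X,\tilde Y,\tilde P)=(P,XP-Y,X)$, one gets $\tilde s=1/s$ and
$\tilde F=-F/s^3$.

The law~\eqref{law} takes cubics to cubics, so the vanishing of
$F_{ssss}$ is a contact invariant condition, as Chern found~\cite{Ch}. A
\emph{contact projective structure}~\cite{Fox1} is a family of
unparametrized curves tangent to $\cC$, one in each direction of $\cC$,
all of which are geodesics of some linear connection. We rely on the
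following known description.

\begin{proposition}[\cite{Fox2,Go,GN}]\label{cubic}
In Darboux coordinates, contact projective structures are exactly the
equations $Y'''=F$ in which $F$ is a cubic in $s=Y''$, with arbitrary
smooth functions of $(X,Y,P)$ as coefficients.
\end{proposition}

An ODE is \emph{contact projective} if it is the restriction of such a
structure to an open set of directions. We record three consequences
of~\eqref{law}.
\begin{itemize}
\item
Cubics form an affine bundle $\cA$ of rank $4$, whose sections are the
contact projective structures.
\item
A difference of two cubics transforms, up to a factor, as a binary
cubic form on $\cC$. So its order of vanishing at a line of $\cC$ is
well defined. At $s=\infty$, this order is $3$ minus its degree.
\item
At each line $\ell$ of its domain, an ODE has a well defined
\emph{osculating cubic} in $\cA$. In any chart in which $\ell$ has finite
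slope $Q$, it is
$\sum_{k=0}^3\frac1{k!}\,\partial_s^kF(X,Y,P,Q)\,(s-Q)^k$.
\end{itemize}

\subsection{Natural geometries on quotients}
Let $\cJ^n$, $n\ge2$, be the manifold of $n$-jets, at points of
$\bbR^5$, of pairs of functions $G(x,y,z,p)$, $H(x,y,z,p,r)$ with
$G_{pp}\neq0$. A \emph{quotient} of $M$ is a surjective submersion
$\sigma\colon M\to B$ with connected fibres.

\begin{definition}\label{natural}
A contact projective structure on a $3$-dimensional quotient $B$, with
contact distribution $\cC_B$, is \emph{natural} if there are an integer
$n$, a continuous map $\Theta\colon\cJ^n\to\bbR\mathbb{P}^4$ and $C^1$
functions $\Psi_0,\dots,\Psi_3\colon\cJ^n\to\bbR$ with the following
properties. For every $m\in M$ and every admissible chart around $m$,
writing $j$ for the $n$-jet of $(G,H)$ at $m$:
\begin{itemize}
\item[(i)]
the hyperplane $\sigma_*^{-1}(\cC_B)\subset T_mM$ has homogeneous
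coordinates $\Theta(j)$;
\item[(ii)]
if the slice coordinates at $m$ are Darboux coordinates on $B$, then
in them the cubic of the structure at $\sigma(m)$ is
$\sum_k\Psi_k(j)s^k$.
\end{itemize}
\end{definition}

The formulas $\Theta$, $\Psi_k$ may be chosen for the given $M$. They are
not required to define anything invariant on other para-CR manifolds.
Some regularity is needed for the notion to have content. Indeed, any
three independent absolute invariants map $M$ to $\bbR^3$, where one
can put any geometry at all. Proposition~\ref{nogo} below says what
remains true on $J$ with no regularity.

%%%%%%%%%%%%%%%%%%%%%%
\section{Para-CR Structures as Pairs of Third Order ODEs}\label{pairs}
%%%%%%%%%%%%%%%%%%%%%%

The leaves of $D_i$ project to curves in $J$. These curves are the
solutions of the equation $\cE_i$ in the next theorem.

\begin{theorem}\label{pair}
Near each point, $M$ has coordinates $(X,Y,P,Q_1,Q_2)$ such that
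$(X,Y,P)$ are Darboux coordinates on $J$, $Q_1\neq Q_2$ are the slopes
of $\ell_1,\ell_2$, and
\begin{equation}\label{form}
\boxed{\begin{aligned}
D_1&=\Span\big(\partial_X+P\partial_Y+Q_1\partial_P
+F_1(X,Y,P,Q_1)\partial_{Q_1},\ \partial_{Q_2}\big),\\
D_2&=\Span\big(\partial_X+P\partial_Y+Q_2\partial_P
+F_2(X,Y,P,Q_2)\partial_{Q_2},\ \partial_{Q_1}\big).
\end{aligned}}
\end{equation}
Local para-CR equivalences are exactly the lifts of local contact
transformations which match up both equations $\cE_i\colon Y'''=F_i$.

Conversely, for arbitrary smooth $F_1,F_2$, the
distributions~\eqref{form} have admissible charts near each point where
$Q_1\neq Q_2$. More precisely, any independent first integrals $x,y,z$
of $D_2$ with
\begin{equation}\label{generic}
\der x\wedge\der y\,|_{D_1}\neq0\qquad\&\qquad\partial_{Q_2}y\neq0
\end{equation}
extend uniquely to an admissible chart.
\end{theorem}

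\begin{proof}
Choose Darboux coordinates in which both slopes are finite. If $V$ is a
section of $D_i$ transverse to $K_i$, then $Q_i=VP/VX$. For a section
$K$ of $\cK$, we have $KX=KP=0$, hence
\[
KQ_i=\frac{([K,V]P)(VX)-(VP)([K,V]X)}{(VX)^2}.
\]
As $[K,V]$ lies in $\ker\omega^1$, this vanishes exactly when
$[K,V]\in D_i+\cK$. Integrability of $D_i$ gives $K_iQ_i=0$, while
\eqref{2nd} gives $K_2Q_1\neq0\neq K_1Q_2$. Thus $(X,Y,P,Q_1,Q_2)$ are
coordinates, and $K_1,K_2$ are multiples of
$\partial_{Q_2},\partial_{Q_1}$ respectively. This
gives~\eqref{form} with functions $F_i$ on $M$. Integrability of $D_1$
and $D_2$ then says that $\partial_{Q_2}F_1=0=\partial_{Q_1}F_2$.

An equivalence preserves $D_1+D_2$ and $\cK$. So it descends to a contact
transformation, which respects the projected leaves of each $D_i$. It
is the lift of this transformation through the local diffeomorphism
$(\ell_1,\ell_2)\colon M\to\mathbb{P}\cC\times_J\mathbb{P}\cC$. In the
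other direction, \eqref{form} says that $D_i$ is the preimage of the
line field $\cE_i$ under $\ell_i\colon M\to\mathbb{P}\cC$. So every
such lift is an equivalence.

For the converse, note that the distributions~\eqref{form} are
integrable and that $D_1\cap D_2=0$. So first integrals
satisfying~\eqref{generic} exist. The form $\der Y-P\,\der X$ kills
$D_2$ and $D_1$, hence equals $\nu(\der z-p\,\der x-G\,\der y)$ for some
functions $\nu\neq0$, $p$, $G$. Like $x,y,z$, these do not depend on
$Q_1$. In the space of $(X,Y,P,Q_2)$, the level sets of $y$ project
locally diffeomorphically to $J$. Thus $\der z-p\,\der x$ is a contact
form on them, and $(x,z,p)$ are Darboux coordinates there. It follows
that $(x,y,z,p)$ are coordinates on this space, and $G=G(x,y,z,p)$.

Let $D,\triangle$ be the frame of $D_1$ dual to $\der x,\der y$, and put
$r=Dp$, $H=Dr$. As $r$ is the slope of $\ell_1$ in the coordinates
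$(x,z,p)$, it is an invertible fractional linear function of $Q_1$. So
$(x,y,z,p,r)$ is a chart, and $D_2=\Span(\partial_p,\partial_r)$. From
$Dz=p$, $\triangle z=G$ and $[D,\triangle]=0$ we get $\triangle p=DG$,
$\triangle r=D^2G$ and $\triangle H=D^3G$. Finally, \eqref{form}
satisfies~\eqref{2nd}, so $G_{pp}\neq0$. The chart is unique because
necessarily $p=Dz$ and $r=Dp$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Geometry of the Basic Invariants}\label{invariants}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{The two Chern invariants}
A \emph{field of cubics} is a map $\Pi\colon M\to\cA$ covering $\pi$.
On each Levi leaf it takes values in a fixed affine space, so it can be
differentiated along $\cK$. It comes from a contact projective
structure on $J$ exactly when these derivatives vanish.

Let $T_i(m)$ be the osculating cubic of $\cE_i$ at $\ell_i(m)$. In the
coordinates~\eqref{form}, write $\partial_i=\partial_{Q_i}$ and
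$\zeta_i=\frac16\partial_i^4F_i$. Differentiating the Taylor
polynomial gives
\begin{equation}\label{dT}
\partial_iT_i=\zeta_i\,(s-Q_i)^3,\qquad
\partial_2T_1=0=\partial_1T_2.
\end{equation}

\begin{proposition}\label{explicit}
In slice coordinates,
\[
T_1=\sum_{k=0}^3\frac{\partial_r^kH}{k!}\,(s-r)^k,\qquad
T_2=h_2s^2+h_1s+h_0.
\]
Moreover, $H_{rrrr}$ and $\sZ^*$ equal $\zeta_1$ and $\zeta_2$
respectively, up to nowhere vanishing factors.
\end{proposition}

\begin{proof}
The integral curves of $D$ lie in the level sets of $y$, and project
to the solutions of $\cE_1$. So $\cE_1$ is the equation $z'''=H$ in
slice coordinates, and $\ell_1$ has slope $r$. This proves the claims on
$T_1$ and $\zeta_1$.

Next, let $\Pi(x,y,z,p;s)$ be a field of cubics independent of $r$,
written at each point in the slice coordinates of that point. We compute
its derivative along $K_1$. Put $\widehat\Xi=\Xi+R(s)\partial_s$ and
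$V_\Pi=\delta+s\partial_p+\Pi\partial_s$. A direct computation gives
$[\widehat\Xi,\partial_s]=-R_s\partial_s$ and
\begin{equation}\label{bracket}
[\widehat\Xi,V_\Pi]=(as+e)V_\Pi+\Lambda(\Pi)\,\partial_s,\qquad
\Lambda(\Pi):=\Xi\Pi+R\,\Pi_s-(3as+b+e)\Pi-(\delta+s\partial_p)R.
\end{equation}
The flow of $\Xi$ provides the transition maps between the coordinates
of different slices. The flow of $\widehat\Xi$ covers it and preserves
$\Span(\delta+s\partial_p,\partial_s)$, so it is the induced action on
slopes. Use it to pull $V_\Pi$ back from the slice $y_0+\tau$ to the
slice $y_0$. The result is a multiple of $V_{\Pi_\tau}$, where $\Pi_\tau$
is the value of $\Pi$ at the displaced point, written in the coordinates
of the slice $y_0$. Differentiating at $\tau=0$ and comparing
with~\eqref{bracket}, we find that the derivative of $\Pi$ along $K_1$
is $\Lambda(\Pi)$.

We apply this to $T_2$, which is independent of $r$ by~\eqref{dT}. In
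slice coordinates, $\ell_2$ has slope $\infty$, and the solution of
$\cE_2$ tangent to it is the curve on which $x$ and $z$ are constant. In
the Legendre coordinates $(X,Y,P)=(p,xp-z,x)$, this curve has
$Y''=Y'''=0$. Since the Legendre transformation turns $\sum\Pi_ks^k$
into $-\sum\Pi_k\tilde s^{\,3-k}$, the cubic $T_2$ has no term in $s^3$.
Write $T_2=u_2s^2+u_1s+u_0$. Then
\[
\begin{aligned}
\Lambda(T_2)={}&-(au_2+a_p)\,s^3
+\big(\Xi u_2+(b-e)u_2-2au_1-\delta a-b_p\big)\,s^2\\
&+\big(\Xi u_1-eu_1+2cu_2-3au_0-\delta b-c_p\big)\,s
+\big(\Xi u_0-(b+e)u_0+cu_1-\delta c\big).
\end{aligned}
\]
By~\eqref{dT}, this is $\zeta_2$ times a nonzero cubic with a triple zero
at $s=\infty$, that is, $\zeta_2$ times a nonzero polynomial of degree
$0$. The vanishing of the first three coefficients gives $u_k=h_k$, as
in~\eqref{h}. The last coefficient is then $\sZ^*$.
\end{proof}

Identity~\eqref{bracket} holds for any function $\Pi(x,y,z,p,s)$. For
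$s=r$ and $\Pi=H$, it computes $[K_1,D]\in D_1$. Hence complete
integrability gives
\begin{equation}\label{LH}
\Lambda(H)=0.
\end{equation}

\subsection{The mixed invariant}
The difference $\Phi=T_1-T_2$ splits canonically as
$\Phi_0+\Phi_1+\Phi_2+\Phi_3$, where $\Phi_k$ vanishes to order at least
$k$ at $\ell_1$, and at least $3-k$ at $\ell_2$. In slice coordinates,
Proposition~\ref{explicit} gives
\begin{equation}\label{Phi}
\Phi_k=\frac{\partial_r^k(H-H^*)}{k!}\,(s-r)^k,
\qquad\text{so that}\qquad
\Phi_0=H-H^*,\quad \Phi_2=\frac{\sN}{2G_{pp}}\,(s-r)^2.
\end{equation}

\begin{lemma}\label{ladder}
{\rm(i)} If one $\Phi_k$ vanishes identically, then $\Phi\equiv0$ and
$\zeta_1\equiv\zeta_2\equiv0$.

{\rm(ii)} Let $t_0,\dots,t_3$ be constants. If $\Pi=T_2+\sum t_k\Phi_k$
is constant on the Levi leaves, then $\Pi=tT_1+(1-t)T_2$ for some
constant $t$.

{\rm(iii)} For a constant $t$, the field $tT_1+(1-t)T_2$ is constant on
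the Levi leaves if and only if $t\zeta_1\equiv0\equiv(1-t)\zeta_2$.
\end{lemma}

\begin{proof}
In the coordinates~\eqref{form}, we have $\Phi_k=f_kE_k$ for some
functions $f_k$, where $E_k=(s-Q_1)^k(s-Q_2)^{3-k}$. With
$\rho=Q_1-Q_2$,
\[
\rho\,\partial_1E_k=k(E_k-E_{k-1}),\qquad
\rho\,\partial_2E_k=(3-k)(E_{k+1}-E_k).
\]
By~\eqref{dT}, $\partial_1\Phi=\zeta_1E_3$ and
$\partial_2\Phi=-\zeta_2E_0$. Comparing coefficients, we get
\begin{equation}\label{updown}
\rho\,\partial_1f_k+kf_k=(k+1)f_{k+1}\quad(k\le2),\qquad
\rho\,\partial_2f_k-(3-k)f_k=-(4-k)f_{k-1}\quad(k\ge1).
\end{equation}
So the identical vanishing of one $f_k$ spreads to all of them, and then
to $\zeta_1,\zeta_2$. This is~(i).

For $k\le2$, the coefficient of $E_k$ in $\rho\,\partial_1\Pi$ is
$(k+1)(t_k-t_{k+1})f_{k+1}$, by~\eqref{updown}. Under the hypothesis
of~(ii), either all the $t_k$ are equal, or some $f_{k+1}$ vanishes
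identically. In the latter case $\Phi\equiv0$ by~(i), and any $t$ will
do. Part~(iii) is immediate from~\eqref{dT}.
\end{proof}

\begin{corollary}\label{Nzero}
The conditions $\sN\equiv0$, $H\equiv H^*$ and $T_1\equiv T_2$ are
equivalent. They hold if and only if $\cE_1$ and $\cE_2$ are restrictions
of one contact projective structure on $J$. In that case, $M$ is locally
the manifold of ordered pairs of distinct contact directions of this
structure, and every $3$-dimensional contact projective structure occurs.
\end{corollary}

\begin{proof}
The first claim follows from~\eqref{Phi} and Lemma~\ref{ladder}(i). The
lemma also shows that $F_1$ and $F_2$ are then cubics, so that they equal
$T_1=T_2$. Conversely, take for both $F_1$ and $F_2$ in
Theorem~\ref{pair} the cubic of any contact projective structure. Then
$T_1\equiv T_2$.
\end{proof}

\begin{remark}\label{compare}
Each of the two geometries in~\cite[Section~5]{MN1} lives on the leaf
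space of a system $\theta^1=\theta^2=\theta^4=0$. There $\theta^1$ is a
multiple of $\omega^1$, and $\der\theta^1\equiv\theta^4\wedge\theta^2$
modulo $\theta^1$. So both leaf spaces are $J$, rather than $M/D_1$ and
$M/D_2$. The geodesics are given by $\theta^1=\theta^2=\theta^3=0$, a
system which defines $D_1$ in one construction and $D_2$ in the other.
The two geometries are therefore $\cE_1$ and $\cE_2$, and they coincide
by Corollary~\ref{Nzero}. Theorem~5.2 of~\cite{MN1}, which asks for a
single Cartan coframe adapted to both distributions, is not affected.
Its proof contains counterparts of~\eqref{updown} and of
$\zeta_1,\zeta_2$, as coframe derivatives of the invariant called $I^3$
there.
\end{remark}

\subsection{The W\"unschmann and Monge invariants}
The other two basic invariants of~\cite{MN1,MN2} are
\[
\begin{aligned}
\sW(H)&=9D^2H_r-27DH_p-18H_rDH_r+18H_pH_r+4H_r^3+54H_z,\\
\sM(G)&=40G_{ppp}^3-45G_{pp}G_{ppp}G_{pppp}+9G_{pp}^2G_{ppppp}.
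\end{aligned}
\]
The first is the W\"unschmann invariant of $\cE_1$. The next statement
extends the interpretation of the second in~\cite[Corollary~5.4]{MN1} to
arbitrary $\sN$. It reflects the known link between the W\"unschmann
invariant and projective curvature~\cite{HS}.

\begin{proposition}
In the Legendre coordinates $(X,Y,P)=(p,xp-z,x)$ of a slice $y=y_0$, the
W\"unschmann invariant of $\cE_2$ at $\ell_2$ equals $\sM(G)/G_{pp}^3$
on that slice.
\end{proposition}

\begin{proof}
On $M$ we have $\der Y-P\,\der X=-\nu\,\omega^1$, with $\nu=1$ for
$y=y_0$. The leaf of $D_2$ labelled by $(x,y,z)$ projects to a solution
$Y=\cY(X;x,y,z)$, with $P=\cY_X$. Hence
$(\cY_x,\cY_y,\cY_z)=(p,G,-1)$ for $y=y_0$, where $X=p$. So $1$, $p$, $G$
solve the linearization of $\cE_2$ along this solution. This forces
$\partial_YF_2=\partial_PF_2=0$ and $\partial_2F_2=A:=G_{ppp}/G_{pp}$
along it. Therefore $\sW(F_2)=9A_{pp}-18AA_p+4A^3=\sM(G)/G_{pp}^3$.
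\end{proof}

Thus, when $\sN\equiv0$, both $\sW(H)$ and $\sM(G)$ are, up to nonzero
factors, the W\"unschmann invariant of a single equation, taken at two
different directions.

%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of Natural Contact Projective Geometries}
\label{classification}
%%%%%%%%%%%%%%%%%%%%%%

Two questions remain.

\medskip\noindent{\bf Q1.}
\emph{Can a quotient other than $J$ carry a natural contact projective
geometry?}

\smallskip\noindent{\bf Q2.}
\emph{Can $J$ carry one which is not an affine combination of $T_1$ and
$T_2$?}

\medskip
We answer both in the negative, by rescaling towards the flat model.
This requires suitable charts. Below, $O(p^k)$ denotes $p^k$ times a
smooth function of $(x,y,z,p)$.

\begin{lemma}\label{normal}
Every $m\in M$ is the origin of an admissible chart, called
\emph{normal}, in which
\[
G=\tfrac12p^2+O(p^3)\qquad\&\qquad T_2(m)=0.
\]
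In such a chart, put $g(y)=G_{ppp}(0,y,0,0)$ and
$\eta_l(y)=\frac1{l!}\partial_r^lH(0,y,0,0,0)$. Then
\begin{equation}\label{gvanish}
g(0)=g'(0)=g''(0)=0,
\end{equation}
\begin{equation}\label{eta}
\eta_{k+i}^{(i)}(0)=(3-k)(2-k)\cdots(4-k-i)\,\eta_k(0)
\qquad(k\ge0,\ i\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Translate $x,y,z$, and subtract from $z$ a quadratic polynomial in $x$,
so that $m$ becomes the origin. We make four further changes of
$(x,y,z)$, dropping tildes after each. All of them preserve $\{y=0\}$
and satisfy $D\tilde x\neq0$ at $m$. So~\eqref{generic} holds, and they
give admissible charts.

First, take $\tilde x=x+\beta z$ and
$\tilde z=z+\gamma x^3+\varepsilon xz$. For a curve $z(x)$ with
$z(0)=z'(0)=0$ and $z''(0)=s$, this keeps $s$, and adds
$6\gamma+3\varepsilon s-3\beta s^2$ to $z'''(0)$. As $T_2(m)$ has degree
at most $2$, we can arrange that $T_2(m)=0$. The three remaining changes
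are the identity on $\{y=0\}$, so they keep this property, and keep $m$
at the origin.

Second, solve the Cauchy problem $z_y=G(x,y,z,z_x)$, $z|_{y=0}=\tilde z$
by the method of characteristics, for all small constants $\tilde z$.
The solution $z=u(x,y,\tilde z)$ defines a new coordinate $\tilde z$.
Rewriting $\omega^1$ gives $\tilde p=(p-u_x)/u_{\tilde z}$ and
$\tilde G=(G-u_y)/u_{\tilde z}$. So we obtain $G=O(p)$.

Third, let $\tilde x$ solve $\tilde x_y=G_p(x,y,z,0)\,\tilde x_x$ with
$\tilde x|_{y=0}=x$. Then
\[
\omega^1=\Big(1+p\frac{\tilde x_z}{\tilde x_x}\Big)\der z
-\frac{p}{\tilde x_x}\,\der\tilde x
-\big(G-p\,G_p(x,y,z,0)\big)\der y,
\]
so we obtain $G=O(p^2)$.

Fourth, let $\tilde y=\int_0^yG_{pp}(x,\tau,z,0)\,\der\tau$. Then
\[
\omega^1=\Big(1+G\frac{\tilde y_z}{\tilde y_y}\Big)\der z
-\Big(p-G\frac{\tilde y_x}{\tilde y_y}\Big)\der x
-\frac{G}{\tilde y_y}\,\der\tilde y,
\]
so $\tilde p=p+O(p^2)$ and $\tilde G=\frac12p^2+O(p^3)$. This chart is
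normal.

In a normal chart, $a=1+O(p)$, while $b,e=O(p^2)$ and $c=O(p^3)$. Also,
$\Xi=\partial_y$ along $\{p=0\}$. On the $y$-axis, \eqref{h} thus gives
$h_2=-g$, $h_1=-\frac12g'$ and $h_0=-\frac16g''$. So $T_2(m)=0$
means~\eqref{gvanish}. On $\{x=z=p=0\}$, equation~\eqref{LH} becomes
$H_y+r^2H_r-3rH=g\,r^3$. Its Taylor coefficients in $r$ are
\[
\eta_3'=\eta_2+g,\qquad
\eta_l'=(4-l)\,\eta_{l-1}\quad(l\ge1,\ l\neq3).
\]
Take $l=k+i$ and differentiate $i-1$ times. If $l=3$, then $i-1\le2$, and
the term $g^{(i-1)}(0)$ vanishes by~\eqref{gvanish}. So in all cases
$\eta_{k+i}^{(i)}(0)=(4-k-i)\,\eta_{k+i-1}^{(i-1)}(0)$, which
gives~\eqref{eta}.
\end{proof}

Apply the scaling~\eqref{scaling} to a normal chart. We get an
admissible chart centred at $m$, in which
\[
\tilde G=\frac{1}{\lambda^2\mu^2}\,
G\big(\lambda\tilde x,\tilde y/\mu,\lambda^2\mu\tilde z,
\lambda\mu\tilde p\big),\qquad
\tilde H=\frac\lambda\mu\,
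H\big(\lambda\tilde x,\tilde y/\mu,\lambda^2\mu\tilde z,
\lambda\mu\tilde p,\mu\tilde r\big).
\]
For fixed $\mu$, these functions are smooth in $\lambda$ up to
$\lambda=0$, on a fixed neighbourhood of the origin, and
\begin{equation}\label{expand}
\tilde G=\tfrac12\tilde p^2
+\tfrac16\lambda\mu\,g(\tilde y/\mu)\,\tilde p^3+O(\lambda^2),\qquad
\tilde H=\frac\lambda\mu\,H(0,\tilde y/\mu,0,0,\mu\tilde r)+O(\lambda^2).
\end{equation}
In particular, their jet $j_{\lambda,\mu}\in\cJ^n$ at the origin tends,
as $\lambda\to0$, to the jet $j_0$ of the flat model.

\begin{proposition}\label{Q1}
A quotient carrying a natural contact projective structure is $J$, with
its contact distribution $\cC$.
\end{proposition}

\begin{proof}
In a normal chart at $m$, let
$\alpha_x\der x+\alpha_y\der y+\alpha_z\der z+\alpha_p\der p
+\alpha_r\der r$
define the hyperplane $\sigma_*^{-1}(\cC_B)\subset T_mM$. In the rescaled
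charts with $\mu=1$, Definition~\ref{natural}(i) gives
\begin{equation}\label{limit}
[\lambda\alpha_x:\alpha_y:\lambda^2\alpha_z:\lambda\alpha_p:\alpha_r]
=\Theta(j_{\lambda,1})\longrightarrow\Theta(j_0)\qquad(\lambda\to0).
\end{equation}

Let $\varphi$ be one of the symmetries of Example~\ref{model}, and apply
its $(x,y,z)$-part to the rescaled coordinates. Condition~\eqref{generic}
is open, and the rescaled structures converge smoothly to the flat one.
So for small $\lambda$ we get new admissible charts, and the transition
maps converge smoothly to $\varphi$ near the origin. Since $\varphi$ is a
symmetry of the flat model fixing the origin, the jets of $(G,H)$ at $m$
in the new charts also tend to $j_0$. Applying
Definition~\ref{natural}(i) in these charts and passing to the limit, we
see that $\varphi$ fixes the line of covectors $\Theta(j_0)$.

The scalings act on $\der x,\der y,\der z,\der p,\der r$ by five distinct
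characters, so this line is spanned by one of these covectors. At the
origin,
\[
\mathcal{L}_{v_1}\der x=\der z,\qquad
\mathcal{L}_{v_1}\der y=-\der x,\qquad
\mathcal{L}_{v_2}\der p=2\,\der z,\qquad
\mathcal{L}_{v_2}\der r=2\,\der p,
\]
which leaves only $\Theta(j_0)=[\der z]$. But $\alpha_z$ carries the
highest power of $\lambda$ in~\eqref{limit}, so all other components of
$\alpha$ vanish. Hence $\sigma_*^{-1}(\cC_B)=\ker\omega^1$ at $m$, and $m$
was arbitrary. Taking Cauchy characteristics, we get $\ker\sigma_*=\cK$.
\end{proof}

\begin{proposition}\label{Q2}
Let $\Pi$ be the field of cubics of a natural contact projective
structure on $J$. Then there are constants $t_0,\dots,t_3$ such that
$\Pi=T_2+\sum_kt_k\Phi_k$ on all of $M$.
\end{proposition}

\begin{proof}
Write $\Pi(m)=\sum\Pi_ks^k$ in a normal chart at $m$. By
Proposition~\ref{Q1}, condition (ii) of Definition~\ref{natural} applies
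in every admissible chart. In the rescaled ones, it gives
\[
\lambda\mu^{k-1}\,\Pi_k=\Psi_k(j_{\lambda,\mu})
\qquad\text{for all }\lambda,\mu>0.
\]
Differentiate at $\lambda=0$, using~\eqref{expand}. We obtain finite sums
\[
\mu^{k-1}\,\Pi_k=\sum_iA_{ki}\,\mu^{1-i}g^{(i)}(0)
+\sum_{i,l}B_{kil}\,\mu^{l-i-1}\eta_l^{(i)}(0).
\]
The constants $A_{ki}$, $B_{kil}$ depend only on the differential of
$\Psi_k$ at $j_0$, and so not on $m$. Compare the coefficients of
$\mu^{k-1}$. The first sum can contribute only $i=2-k$, and this term
vanishes by~\eqref{gvanish}. The second contributes the terms with
$l=k+i$, and these are fixed multiples of $\eta_k(0)$ by~\eqref{eta}.
Hence $\Pi_k=t_k\,\eta_k(0)$, with $t_k$ independent of $m$. In a normal
chart, $T_2(m)=0$ and $\Phi_k(m)=\eta_k(0)s^k$. So
$\Pi(m)=T_2(m)+\sum t_k\Phi_k(m)$, and this equality does not depend on
the chart.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{main}]
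Part {\bf(1)} follows from Theorem~\ref{pair} and
Propositions~\ref{cubic} and~\ref{explicit}. Part {\bf(3)} is
Corollary~\ref{Nzero}.

By Propositions~\ref{Q1} and~\ref{Q2} and Lemma~\ref{ladder}, a natural
geometry lives on $J$, and equals $tT_1+(1-t)T_2$ with
$t\zeta_1\equiv0\equiv(1-t)\zeta_2$. Conversely, under these conditions
the field $tT_1+(1-t)T_2$ descends to $J$. It is natural, because the
formulas of Proposition~\ref{explicit} have only powers of $G_{pp}$ as
denominators. By the same proposition, the conditions read
$tH_{rrrr}\equiv0\equiv(1-t)\sZ^*$. If $t\neq0$, then $H$ is a cubic in
$r$ and equals its own Taylor cubic. So in all cases the geodesic
equation is $z'''=tH+(1-t)H^*$, which proves {\bf(2)}.

Some $t$ satisfies the conditions exactly when $H_{rrrr}\equiv0$ or
$\sZ^*\equiv0$. More than one does exactly when both vanish, and then
all $t$ do. Different values of $t$ give different sections of $\cA$
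exactly when $T_1\not\equiv T_2$, that is, when $\sN\not\equiv0$.
\end{proof}

\begin{example}\label{examples}
All three possibilities occur with $\sN\not\equiv0$.

\smallskip\noindent{\bf a)} The system
\[
\boxed{z_y=\tfrac14z_x^2\qquad\&\qquad z_{xxx}=z_{xx}^3}
\]
is the homogeneous model (ii) of~\cite{MN2}. Here $a=\frac12$ and
$b=c=e=0$, so $H^*=\sZ^*=0$. Also $H_{rrrr}=0$, while $\sN=3r$. Both
$\cE_1$ and $\cE_2$ are contact projective, and the natural geometries
form the line $z'''=t\,(z'')^3$, $t\in\bbR$.

\smallskip\noindent{\bf b)} The pair $G=\frac12p^2$, $H=r^4/(1+yr)$ is
completely integrable, since $H_y+r^2H_r=3rH$. It has $H^*=\sZ^*=0$ and
$H_{rrrr}\not\equiv0$. Its only natural geometry is $z'''=0$.

\smallskip\noindent{\bf c)} The structure~\eqref{form} with $F_1=Q_1^4$
and $F_2=Q_2^4$ has no natural contact projective geometry on any
quotient.
\end{example}

Theorem~\ref{main} does not cover formulas with singularities, such as
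those which divide by $\sN$. We now show that even they give nothing on
$J$ unless one restricts to a special class of structures. Call a class
of para-CR structures \emph{open} if it is stable under equivalences and
under restriction to open subsets, and if sufficiently
$C^\infty$-small deformations of a member belong to it on any given
relatively compact open subset.

\begin{proposition}\label{nogo}
On a nonempty open class, there is no rule, of any regularity, which
commutes with equivalences and restrictions and assigns to each member a
contact projective structure on $(J,\cC)$.
\end{proposition}

\begin{proof}
Take a member of the form~\eqref{form}, and restrict it to a relatively
compact product $U\times I_1\times I_2$, with $0\in U$ and intervals
$I_i\ni Q_i$. The contact transformation
$(X,Y,P)\mapsto(X,Y+\varepsilon X^3,P+3\varepsilon X^2)$ carries an
equation $F$ to
\[
F^\varepsilon=F\big(X,\,Y-\varepsilon X^3,\,P-3\varepsilon X^2,\,
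s-6\varepsilon X\big)+6\varepsilon.
\]
If the rule assigns $\Pi$ to $(F_1,F_2)$, then it assigns
$\Pi^\varepsilon$ to $(F_1^\varepsilon,F_2^\varepsilon)$. Choose smooth
functions $\kappa_i(Q_i)$, equal to $1$ on one open subinterval of $I_i$
and to $0$ on another. For small $\varepsilon\neq0$, the pair
$\kappa_iF_i+(1-\kappa_i)F_i^\varepsilon$, $i=1,2$, defines a member of
the class, by Theorem~\ref{pair}. It agrees with $(F_1,F_2)$ on one open
set and with $(F_1^\varepsilon,F_2^\varepsilon)$ on another, and both sets
project onto $U$. Hence $\Pi=\Pi^\varepsilon$. This is absurd, since
$\Pi^\varepsilon=\Pi+6\varepsilon$ over the origin.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: The CR Case}
%%%%%%%%%%%%%%%%%%%%%%

Let $M^5$ now be a smooth CR manifold of hypersurface type, not
necessarily embeddable, which is $2$-nondegenerate with Levi form of
constant rank one. Put $D_1=T^{0,1}M$ and $D_2=T^{1,0}M$. The complexified
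Levi kernel is spanned by $K_1\in D_1$ and $K_2=\overline{K}_1$, and
$2$-nondegeneracy is~\eqref{2nd}. In any real Darboux chart of the leaf
space $J$, the lines $\ell_1,\ell_2$ have nonreal conjugate slopes
$Q_1=Q$ and $Q_2=\overline Q$. The first paragraph of the proof of
Theorem~\ref{pair} applies unchanged. It shows that $(X,Y,P,Q)$ is a chart
in which~\eqref{form} holds, with $F_1=F$ smooth and holomorphic in $Q$,
and $F_2=\overline F$. We define natural geometries as in
Definition~\ref{natural}, using these charts, the jets of $F$, and
$(X,Y,P)$ in place of slice coordinates.

\begin{theorem}
The CR manifold $M$ has a natural contact projective geometry on a
$3$-dimensional quotient if and only if $F_{QQQQ}\equiv0$. In that case,
writing $F=\sum_{k=0}^3u_k(X,Y,P)Q^k$, these geometries are exactly the
following ones on $J$:
\[
Y'''=\sum_{k=0}^3\big(\operatorname{Re}u_k+\tau\operatorname{Im}u_k\big)
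(Y'')^k,\qquad\tau\in\bbR.
\]
\end{theorem}

\begin{proof}
Linear maps of the $(X,P)$-plane lift to contact transformations, so a
given point $m$ can be placed at $(0,0,0,\mathrm{i})$. Use the first of
the four changes in the proof of Lemma~\ref{normal}, together with
$(X,Y,P)\mapsto(X+3\varepsilon P^2,Y+2\varepsilon P^3,P)$, which adds
$-6\varepsilon s^3$. These keep slopes over the origin, and add an
arbitrary real cubic there. So we may assume that $T_1(m)+T_2(m)=0$.
Expand, near $s=\mathrm{i}$,
\[
F(0,0,0,s)=\sum_{l\ge0}w_lE_l,\qquad
E_l=(s-\mathrm{i})^l(s+\mathrm{i})^{3-l}.
\]
Then $T_1(m)=\sum_{k\le3}w_kE_k$ and
$T_2(m)=\sum_{k\le3}\overline{w}_{3-k}E_k$. Hence
$\overline w_{3-k}=-w_k$ and $\Phi_k(m)=2w_kE_k$.

We replace the scalings~\eqref{scaling} by two commuting groups. The
dilations turn $F$ into $\lambda F(\lambda X,\lambda^2Y,\lambda P,Q)$.
The rotation of the $(X,P)$-plane through an angle $\vartheta$, with
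$Y-\frac12XP$ fixed, has $\chi=0$ in~\eqref{law}, and multiplies $w_l$ by
$\mathrm{e}^{\mathrm{i}(3-2l)\vartheta}$.

As in Proposition~\ref{Q1}, the limit of the hyperplane
$\sigma_*^{-1}(\cC_B)$ as $\lambda\to0$ is invariant under rotations. The
only real line of covectors at $m$ with this property is $[\der Y]$.
Since $Y$ has the highest weight under dilations, the hyperplane is
$\ker\der Y$ at $m$. So the quotient is $(J,\cC)$.

As in Proposition~\ref{Q2}, differentiation at $\lambda=0$ shows that the
coefficient of $E_k$ in $\Pi(m)$ is a linear combination of finitely many
$w_l$ and $\overline w_l$, with constants independent of $m$ and
$\vartheta$. Comparing Fourier modes in $\vartheta$ leaves only $w_k$ and
$\overline w_{3-k}=-w_k$. Thus $\Pi=T_2+\sum t_k\Phi_k$, with complex
constants $t_k$.

The proof of Lemma~\ref{ladder} holds with $\partial_1=\partial_Q$ and
$\partial_2=\partial_{\overline Q}$. It gives $\Pi=tT_1+(1-t)T_2$, with
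$t\zeta_1\equiv0\equiv(1-t)\overline\zeta_1$. Hence $\zeta_1\equiv0$.
Being real, $\Pi$ equals its real part, which is the stated cubic with
$\tau=-2\operatorname{Im}t$. Conversely, if $\zeta_1\equiv0$ and
$t=\frac12(1-\mathrm{i}\tau)$, then $tT_1+(1-t)T_2$ is real, natural, and
constant on the Levi leaves.
\end{proof}

\end{document}
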